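# Unique continuation and null controllability for systems with coefficients measurable in one variable

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The aim of this paper is to determine when unique continuation holds for the elliptic systems

$$Lu:=\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha\big(A_{\alpha\beta}(x)\partial^\beta u\big)=0,\qquad x=(x_1,y)\in\Omega,\tag{1.1}$$

if the coefficients are only bounded and measurable in $x_1$. The $A_{\alpha\beta}$ are complex square matrices, and the order $2m$ and the dimension $d$ are arbitrary. Such systems describe layered media with no restriction on the number or arrangement of the layers. Our second aim is to prove null controllability for the corresponding parabolic systems

$$\rho(x)\partial_tu+Lu=0.\tag{1.2}$$

Throughout, $\Omega$ is either a domain in $\mathbb R^d$ or a *cylinder* $J\times\Pi$. Here $J$ is an open interval, possibly unbounded, and $\Pi$ is a product of $d-1$ lines and circles $\mathbb T=\mathbb R/2\pi\mathbb Z$. The form domain is $V=H^m_0(\Omega)$; on a cylinder we also allow $V=H^m(\Omega)$. We impose three conditions, with constants $\delta>0$ and $K\ge1$.

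**(i)** For all $v\in V$,
$$\operatorname{Re}\sum_{|\alpha|=|\beta|=m}\int\langle A_{\alpha\beta}\partial^\beta v,\partial^\alpha v\rangle\ge\delta\|\nabla^mv\|^2-K\|v\|^2.$$

**(ii)** The coefficients are measurable. For almost every $x_1$ they are smooth in $y$, and $|\partial_y^\gamma A_{\alpha\beta}|\le K^{1+|\gamma|}M_{|\gamma|}$ for all $\gamma$.

**(iii)** $M_0=1\le M_1$, the sequence $M_n/n!$ is logarithmically convex, and $M_{n+1}\le K^{n+1}M_n$.

The choice $M_n=n!$ gives coefficients analytic in $y$. The class is quasi-analytic when

$$\sum_{n\ge0}M_n/M_{n+1}=\infty.\tag{1.3}$$

We show that **unique continuation holds for all systems satisfying (i)–(iii) if and only if (1.3) holds**. Under (1.3), a solution that vanishes to infinite order at a point, or on a set of positive measure, is zero (Theorem 1). If (1.3) fails, a real symmetric scalar equation of second order on $\mathbb R\times\mathbb T^2$ has a nonzero compactly supported solution (Theorem 2).

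For $M_n=n!$ we also prove Hölder propagation of smallness from measurable sets (Theorem 3), the spectral inequality with constant $\exp(C\lambda^{1/2m})$ (Theorem 4), and observability of (1.2) with cost $\exp(CT^{-1/(2m-1)})$ (Theorem 5).

The smoothness needed for unique continuation has been studied for a long time. For real scalar equations of second order, Lipschitz coefficients suffice [4], and so do certain weaker moduli of continuity [10]. In the plane measurable coefficients suffice [1]. For $d\ge3$ the property fails for Hölder coefficients, by examples of Pliś [24], Miller [17] and Mandache [16]. In higher order it can fail for $C^\infty$ coefficients [23]. The theory of partially analytic coefficients [26] requires differentiability in the remaining variables.

In control theory, the spectral method of Lebeau and Robbiano [12] has been extended to measurable sets for second order operators with Lipschitz coefficients [15, 8]. For higher order equations and strongly coupled systems, Escauriaza, Montaner and Zhang [9] proved observability from measurable sets under analyticity in all variables. For discontinuous coefficients the closest results are of three kinds.

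- Alessandrini and Escauriaza [2] treated measurable coefficients for scalar second order equations on an interval; see [3, 6] for measurable control sets. Their quasiconformal method is specific to that case.
- Benabdallah, Dermenjian and Le Rousseau [7] treated stratified media in higher dimensions, for diffusion matrices of a special form that permits separation of variables.
- Carleman estimates cover jumps across smooth interfaces [14, 13].

The last two kinds of results need little smoothness along the layers, but restrict the structure of the matrix or its behaviour across the layers. To our knowledge, the problem with general measurable dependence on $x_1$ was open, already for the anisotropic heat equation and for a fourth order equation on an interval.

The proofs use quasi-derivatives in $x_1$, as in the theory of ordinary differential equations with distribution coefficients [19, 25]. They give a first order system without differentiating the coefficients in $x_1$. From its solutions we form the majorant that Bang [5, 20] used for quasi-analytic functions. The main observation is Lemma 3: this majorant obeys Bang's inequality in *every* direction, including the one in which the solution is not smooth.

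In the analytic case we combine this with a shrinking radius, as in Ovsyannikov's method [21], and a subdivision argument modelled on that of Logunov and Malinnikova [15]. The counterexample uses the exchange of Fourier modes of [24, 17, 16]; what is new in it is the uniform control of all tangential derivatives. The elliptic extension in Section 4 is taken from [11, 9], and the telescoping series from [18, 22].

We add two comments on the conditions. All constants depend on the coefficients only through $\delta$ and $K$, so the estimates are uniform in the number of layers. For quasi-analytic classes larger than the analytic one we prove approximate controllability (Proposition 4), and we leave null controllability open.

Section 2 contains the reduction to a first order system and the estimates for the majorant. Section 3 treats elliptic systems. Section 4 treats parabolic systems and ends with two scalar cases written out separately.

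## 2. Auxiliary results

Let $\mathfrak a[u,v]=\sum\int\langle A_{\alpha\beta}\partial^\beta u,\partial^\alpha v\rangle$, and let $\|\cdot\|$ be the $L^2$ norm. Distances between points are taken in the maximum norm, and $Q(x,r)$ is the cube with centre $x$ and half-side $r$. Functions on circles are identified with periodic functions. Constants may depend on $d$, $m$, the size of the system, $\delta$, $K$ and $|J|$.

We use cubes contained in $\Omega$ and, if $\Omega$ is a cylinder, also cubes centred in $\overline\Omega$. Norms over a cube are taken over its intersection with $\Omega$. A *test function* in $Q$ is an element of $V$ with compact support in $Q$. A function $u\in H^m(Q)$ *satisfies the boundary condition* if $\zeta u\in V$ for all $\zeta\in C_0^\infty(Q)$. It is a *solution in $Q$* if, in addition, $\mathfrak a[u,\psi]=0$ for all test functions.

If $Q(x_0,r)\subset\Omega$ and $r\le1$, then $u(x_0+r\,\cdot)$ solves in $Q(0,1)$ the system with coefficients $r^{2m-|\alpha|-|\beta|}A_{\alpha\beta}(x_0+r\,\cdot)$. This *rescaled* system satisfies (i) on $H_0^m(Q(0,1))$, and (ii), with the same constants.

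By (iii), the numbers $\mu_n=M_{n+1}/M_n$ increase, $\mu_n\ge n+1$, and

$$\binom niM_iM_{n-i}\le M_n.\tag{2.1}$$

Hence bounds of the form (ii) are preserved, with a larger $K$, under products and under any fixed number of $y$-derivatives.

Let $a$ be the coefficient with $\alpha=\beta=(m,0,\dots,0)$. Testing (i) with functions oscillating rapidly in $x_1$ gives $\operatorname{Re}a\ge\delta$. Differentiating $aa^{-1}=I$ and using (2.1), we find by induction that $a^{-1}$ also satisfies a bound of the form (ii).

**Lemma 1.** *Let $Q_r\subset Q_{r+h}$ be concentric cubes, $h\le1$, $r+h\le2$. Suppose that $v\in H^m(Q_{r+h})$ satisfies the boundary condition and that $\mathfrak a[v,\psi]=\sum_{|\alpha|\le m}\int\langle f_\alpha,\partial^\alpha\psi\rangle$ for all test functions. Then*

$$\|v\|_{H^m(Q_r)}\le C\sum_\alpha\|f_\alpha\|_{L^2(Q_{r+h})}+C\sum_{i=1}^mh^{-i}\|v\|_{H^{m-i}(Q_{r+h})}.\tag{2.2}$$

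*If $Q_1\subset\Omega$, $v\in H^m(Q_1)$ and $Lv\in L^2(Q_1)$, then*

$$\|v\|_{H^m(Q_{1/2})}\le C\|v\|_{L^2(Q_1)}^{\frac1{2m}}\big(\|v\|_{H^m(Q_1)}+\|Lv\|_{L^2(Q_1)}\big)^{1-\frac1{2m}}.\tag{2.3}$$

*Proof.* Take $\chi\in C_0^\infty(Q_{r+h})$ with $0\le\chi\le1$, $\chi=1$ on $Q_r$ and $|\partial^\nu\chi|\le C_\nu h^{-|\nu|}$. Put $X=\|\chi^m\nabla^mv\|$, and let $Y$ be the last sum in (2.2).

For $|\nu|\le m$ we have $|\partial^\nu(\chi^{2m})|\le Ch^{-|\nu|}\chi^m$. By Leibniz's rule, both $\mathfrak a[v,\chi^{2m}v]$ and the principal part of $\mathfrak a[\chi^mv,\chi^mv]$ therefore equal
$$\sum_{|\alpha|=|\beta|=m}\int\chi^{2m}\langle A_{\alpha\beta}\partial^\beta v,\partial^\alpha v\rangle+O\big((X+Y)Y\big).$$
So (i) gives $\delta X^2\le|\mathfrak a[v,\chi^{2m}v]|+C(X+Y)Y$. Since $\|\chi^{2m}v\|_{H^m}\le C(X+Y)$, (2.2) follows.

For (2.3), use instead $|\mathfrak a[v,\chi^{2m}v]|\le\|Lv\|\,\|v\|$ and the interpolation inequality $\|v\|_{H^{m-1}}\le C\|v\|^{1/m}\|v\|_{H^m}^{1-1/m}$ on $Q_1$. ∎

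**Lemma 2.** *If $u$ is a solution in $Q_{2R}$, $R\le1$, then for all $\gamma$*
$$\|\partial_y^\gamma u\|_{H^m(Q_R)}\le C_R^{1+|\gamma|}M_{|\gamma|}\|u\|_{H^m(Q_{2R})}.$$

*Proof.* Assume $\|u\|_{H^m(Q_{2R})}=1$. For $0<t\le R$ put $s_n(t)=\max_{|\gamma|=n}\|\partial_y^\gamma u\|_{H^m(Q_{2R-t})}$. Translations in $y$ preserve the boundary condition. Applying (2.2) to difference quotients shows inductively that these numbers are finite.

We prove by induction that $s_n(t)\le H^nt^{-n-m}M_n$ for a large constant $H$. This is clear for $n=0$. For $n\ge1$ put $h=t/(n+1)$ and $t'=t-h$. Differentiate the equation and apply (2.2):

$$s_n(t)\le C\sum_{i=1}^n\binom niK^{i+1}M_i\,s_{n-i}(t')+C\sum_{i=1}^{\min(n,m)}h^{-i}s_{n-i}(t')+Ct^{-m}.$$

The last term accounts for the indices $n<i\le m$ in (2.2). Now use (2.1), the bound $(t/t')^{n+m}\le2^me$, and the bound $(n+1)^iM_{n-i}\le CM_n$ for $i\le\min(n,m)$. They give
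$$s_n(t)\le H^nt^{-n-m}M_n\cdot C\sum_{i\ge1}(K/H)^i,$$
which closes the induction if $H$ is large. ∎

Write $L=\sum_{j,k=0}^m(-1)^j\partial_1^jP_{jk}\partial_1^k$. Here $P_{jk}$ is a differential operator in $y$ of order at most $2m-j-k$, and $P_{mm}=a$. Put $p_j=\sum_kP_{jk}\partial_1^ku$ and define the quasi-derivatives

$$w_j=\partial_1^ju\ \ (j<m),\qquad w_m=p_m,\qquad w_{m+i}=p_{m-i}-\partial_1w_{m+i-1}\ \ (1\le i\le m).\tag{2.4}$$

Then $w_{2m}=Lu$.

**Proposition 1.** *Let $u$ be a solution in $Q_{2R}$, $R\le1$. The functions $\partial_y^\gamma w_j$, $0\le j<2m$, are Lipschitz on $\overline{Q_R\cap\Omega}$ and satisfy*

$$|\partial_y^\gamma w_j|\le C_R^{1+|\gamma|}M_{|\gamma|}\|u\|_{H^m(Q_{2R})}.\tag{2.5}$$

*Moreover $w_{2m}=0$ and*

$$\partial_1w_j=\sum_{k=0}^{j+1}T_{jk}w_k,\qquad0\le j<2m.\tag{2.6}$$

*Here $T_{jk}$ is a differential operator in $y$ of order at most $j+1-k$, whose coefficients satisfy (ii) with a constant $K_1\ge1$. Each $T_{j,j+1}$ is one of the matrices $I$, $a^{-1}$, $-I$.*

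*Proof.* The system (2.6) results from substituting $\partial_1^mu=a^{-1}(w_m-\sum_{k<m}P_{mk}w_k)$ into (2.4).

Assume $\|u\|_{H^m(Q_{2R})}=1$ and write $Q_R\cap\Omega=I_0\times Q'$. By Lemma 2, the norms of $\partial_y^\gamma p_j$ in $L^2$, and of $\partial_y^\gamma w_j$ in $H^1(I_0;L^2(Q'))$ for $j<m$, are at most $C_R^{1+|\gamma|}M_{|\gamma|}$.

The last $m$ relations in (2.4), with $w_{2m}=0$, form an ordinary differential system with constant coefficients for $w_m,\dots,w_{2m-1}$. Let $\widetilde w$ be its solution with zero data at the left end of $I_0$. Then $w_m-\widetilde w_m$ is a polynomial in $x_1$ of degree less than $m$, and
$$w_{m+i}-\widetilde w_{m+i}=(-\partial_1)^i(w_m-\widetilde w_m).$$
Since $w_m=p_m$, the $L^2$ norm of this polynomial is bounded by those of the $p_j$. The same holds after applying $\partial_y^\gamma$. Thus the $H^1(I_0;L^2)$ bound holds for all $j$.

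Sobolev's embedding in $y$ and (iii) give continuity and (2.5). Then (2.6) gives the Lipschitz property. ∎

Define the majorant

$$B(z,r)=\sup_{0\le j<2m,\ \gamma}\frac{r^n|\partial_y^\gamma w_j(z)|}{M_n},\qquad n=j+|\gamma|.$$

It satisfies $B(z,r)\ge|u(z)|$ for all $r>0$. Under rescaling, $w_j$ is multiplied by $r^j$. Hence the majorant of $u(x_0+r\,\cdot)$ at $(z,t)$ equals $B(x_0+rz,rt)$.

Let $\mathcal K$ be a compact rectangular box such that $u$ is a solution in $Q(z,2R)$ for each $z\in\mathcal K$. By (2.5) there is $r_0=r_0(R)\le1/(2K_1)$ such that

$$r_0^n|\partial_y^\gamma w_j|/M_n\le\mathcal Me^{-n}\quad\text{on }\mathcal K,\qquad\mathcal M=C_R\sup_{z\in\mathcal K}\|u\|_{H^m(Q(z,2R))}.\tag{2.7}$$

Thus $B$ is continuous and at most $\mathcal M$ on $\mathcal K\times(0,r_0]$. Wherever it is positive, it is locally a maximum of finitely many terms. The next three lemmas refer to this setting.

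**Lemma 3.** *For $r\le r_0$, $|\mathbf e|\le1$ and $n=j+|\gamma|$,*

$$|\partial_{\mathbf e}\partial_y^\gamma w_j(z)|\le C_1M_{n+1}r^{-n-1}B(z,r)\quad\text{a.e. on }\mathcal K.\tag{2.8}$$

*Proof.* For $y$-derivatives this follows from the definition of $B$. For $\partial_1$, apply $\partial_y^\gamma$ to (2.6). If $i$ derivatives fall on a coefficient, the other factor is some $\partial_y^{\gamma'}w_k$ with $k+|\gamma'|\le n+1-i$. By (2.1) the total is at most

$$C\sum_{i=0}^n\binom{n+1}iK_1^{i+1}M_i\frac{M_{n+1-i}}{r^{n+1-i}}B(z,r)\le C\frac{M_{n+1}}{r^{n+1}}B(z,r)\sum_{i\ge0}(K_1r)^i.$$

Since $K_1r\le1/2$, this proves (2.8). ∎

The right side of (2.8) is continuous. So the same bound holds for the Dini derivatives along every segment in $\mathcal K$.

**Lemma 4.** *Assume (1.3). If $B(\cdot,r_0)$ vanishes at one point of $\mathcal K$, it vanishes on $\mathcal K$.*

*Proof.* Normalize so that $\mathcal M=1$. Where $B(\cdot,r_0)\ge e^{-q}$, only terms with $n\le q$ can attain the supremum. By (2.8), $\log B(\cdot,r_0)$ changes there at a rate at most $C_1\mu_q/r_0$.

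Consider a segment joining a point where $B>0$ to a point where $B=0$. It contains non-overlapping subsegments, one for each large $q$, on which $B$ passes from $e^{-q+1}$ to $e^{-q}$ while staying between these values. Their lengths are at least $r_0/(C_1\mu_q)$. This contradicts $\sum1/\mu_q=\infty$. ∎

**Lemma 5.** *Let $M_n=n!$ and $B\not\equiv0$. Then $\log B(z,r)$ is nondecreasing and convex in $\log r$. There is a constant $\kappa\ge2$ such that, for $z,z'\in\mathcal K$,*

$$B(z',r)\le\kappa B(z,\kappa r)\qquad\text{if }|z-z'|\le r,\ \ \kappa r\le r_0,\tag{2.9}$$

$$B(z',r)\le\kappa^2B(z,r)^{2^{-k}}\mathcal M^{1-2^{-k}}\qquad\text{if }|z-z'|\le kr,\ \ k\in\mathbb N,\ \ \kappa^2r\le r_0.\tag{2.10}$$

*Proof.* By Lemma 4, $B>0$. The function $\log B$ is a supremum of nondecreasing affine functions of $\log r$, which gives the first assertion.

Assume $C_1\ge1$ and put $\kappa=1+C_1$. For $0\le t\le r$ let
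$$z(t)=z+t(z'-z)/r,\qquad\varrho(t)=\kappa r-C_1t,\qquad b(t)=B(z(t),\varrho(t)).$$
Take a term of order $n$ that attains the supremum $b(t)$. By (2.8), its upper right derivative in $t$ is at most
$$C_1(n+1)b/\varrho-C_1nb/\varrho=C_1b/\varrho.$$
Hence $\varrho b$ is nonincreasing, and (2.9) follows.

Convexity gives $B(z,\kappa r)\le B(z,r)^{1/2}\mathcal M^{1/2}$. Combining this with (2.9) and iterating $k$ times gives (2.10). ∎

Both inequalities remain valid if $\kappa$ is increased.

**Corollary 1.** *Let $M_n=n!$. Let $u$ be a solution in a cube $Q\subset\Omega$, let $\mathcal K\subset Q$ be a closed cube, and let $Q'\subset\mathcal K$ be a cube. There are $r,C>0$ and $\theta\in(0,1)$, depending also on the three cubes, such that*

$$\|u\|_{H^m(\mathcal K)}+\max_{\mathcal K}B(\cdot,r)\le C\|u\|_{H^m(Q')}^\theta\|u\|_{H^m(Q)}^{1-\theta}.$$

*Proof.* For small $r$, (2.5) bounds $B(\cdot,r)$ at the centre of $Q'$ by $C\|u\|_{H^m(Q')}$. Now apply (2.10). By (2.8), all derivatives of $u$ of order at most $m$ are bounded by $C_rB(\cdot,r)$. ∎

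## 3. Main results for elliptic systems

**Theorem 1.** *Assume (i)–(iii) and (1.3), and let $u\in H^m_{\rm loc}(\Omega)$ solve (1.1). Suppose that either*

*(a) $u=0$ on a set of positive measure, or*

*(b) for some $x_0\in\Omega$, $\|u\|_{L^2(Q(x_0,r))}=O(r^k)$ as $r\to0$, for every $k$.*

*Then $u\equiv0$.*

*Proof.* The set where all $\partial_y^\gamma w_j$ vanish is closed, and it is open by Lemma 4. It suffices to show that it is not empty.

(a) Let $u=0$ on $E$, $|E|>0$. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Suppose that $w_0,\dots,w_j$ vanish a.e. on $E$. Then so do all their $y$-derivatives and $\partial_1w_j$. Since $T_{j,j+1}$ is invertible, (2.6) gives $w_{j+1}=0$ a.e. on $E$. By induction, all $\partial_y^\gamma w_j$ vanish at almost every point of $E$.

(b) Put $u_r=u(x_0+r\,\cdot)$. On $Q(0,1)$ we have $\|u_r\|_{H^m}=O(r^{-d/2})$, and $\|u_r\|_{L^2}=O(r^k)$ for every $k$. By (2.3), $\|u_r\|_{H^m(Q(0,1/2))}=O(r^k)$ for every $k$. Applying (2.5) to $u_r$ gives $r^{j+|\gamma|}|\partial_y^\gamma w_j(x_0)|=O(r^k)$ for every $k$. Hence all $\partial_y^\gamma w_j(x_0)$ vanish. ∎

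The next theorem shows that (1.3) cannot be weakened. In it we write $t$ for $x_1$.

**Theorem 2.** *Let $M_n$ satisfy (iii) and $\sum M_n/M_{n+1}<\infty$. There are a real symmetric $2\times2$ matrix $A(t,y)$ on $\mathbb R\times\mathbb T^2$, satisfying (ii) and $\frac12I\le A\le17I$, and a bounded real function $c(t)$, equal to zero for $|t|>1$, with the following property. The equation*

$$-\partial_t^2u-\operatorname{div}_y(A\nabla_yu)+c(t)u=0\tag{3.1}$$

*has a compactly supported weak solution $u\in C^1$ that is not identically zero for $t>1$.*

*Proof. Step 1. An identity.* Let $v=\alpha\cos X+\beta\cos Z$ with $\alpha>0$, and put

$$G=\frac1\alpha\begin{pmatrix}\cos X\cos Z-2\frac\beta\alpha\sin^2Z&2\sin X\sin Z\\2\sin X\sin Z&0\end{pmatrix}.$$

In the variables $(X,Z)$ we have $G\nabla v=-(\sin X\cos X\cos Z,\ 2\sin^2X\sin Z)$. Therefore

$$\operatorname{div}(G\nabla v)=-\cos Z.\tag{3.2}$$

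*Step 2. Doubling the frequency.* Let $k=2^n$, $n\ge1$. For odd $n$ put $X=ky_1$ and $Z=2ky_2$. For even $n$ interchange $y_1$ and $y_2$ throughout this step. The $n$-th stage will take the data $(u,\partial_tu)=b_n(1,-4k)\cos X$ to $b_{n+1}(1,-8k)\cos Z$, which are the initial data of the next stage.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Let $\tau\ge1/k$, and let $\sigma\in[-2\tau,2\tau]$ be a translate of $t$. Put

$$u=b_ne^{-8k\tau}v,\qquad\alpha=\chi(-\sigma/\tau)e^{-4k\sigma},\qquad\beta=\chi(\sigma/\tau)e^{-2k\sigma}.$$

For $|\sigma|\le\tau$ the equation holds with $A=A_0=\operatorname{diag}(16,1)$. For $-2\tau<\sigma<-\tau$ we have

$$\partial_\sigma^2v+\operatorname{div}_y(A_0\nabla_yv)=f\cos Z,\qquad f=\beta''-4k^2\beta.$$

On this interval $\beta\le\alpha$ and $|f|/\alpha\le Ck^2e^{-2k\tau}$. By (3.2), the equation holds with

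$$A=A_0+fD^{-1}GD^{-1},\qquad D=\operatorname{diag}(k,2k).$$

For $\tau<\sigma<2\tau$ the error is $g\cos X$, where $g=\alpha''-16k^2\alpha$. There $\alpha\le\beta$ and $|g|/\beta\le Ck^2e^{-2k\tau}$. We remove it in the same way, with the two modes interchanged. The corrections are trigonometric polynomials with frequencies at most $4k$, so

$$|\partial_y^\gamma(A-A_0)|\le Ce^{-2k\tau}(4k)^{|\gamma|}.\tag{3.3}$$

At $\sigma=2\tau$ the data are $b_ne^{-12k\tau}(1,-2k)\cos Z$. Append an interval of length $3/k$, on which $h$ increases linearly from $2k$ to $8k$. Continue $u$ there by $\partial_tu=-hu$. The equation then holds with $A=(h^2-h')(2k)^{-2}I$, which lies between $\frac12I$ and $16I$.

This completes the stage. We have $0<b_{n+1}\le e^{-12}b_n$, and $|u|+|\nabla u|\le C2^nb_n$ throughout it.

*Step 3. The lengths of the stages.* Put

$$\omega(k)=\sup_{j\ge0}\log\frac{k^j}{M_j}=\sum_{j\ge0}\log^+\frac k{\mu_j},\qquad\tau_n=\frac{\omega(2^n)+C_0}{2^n}.$$

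For a large $C_0\ge1$, (3.3) gives $|\partial_y^\gamma(A-A_0)|\le\frac12\,4^{|\gamma|}M_{|\gamma|}$. So (ii) and the stated bounds on $A$ hold uniformly in $n$. The total length of the stages is finite, because

$$\sum_n2^{-n}\omega(2^n)=\sum_j\sum_n2^{-n}\log^+\frac{2^n}{\mu_j}\le C\sum_j\frac1{\mu_j}<\infty.$$

Place the stages consecutively on an interval $[1,T)$, starting with $b_1=1$. For $t\ge T$ put $u=0$ and $A=I$. On $[0,1]$ put $u=e^{4-4t^2}\cos2y_1$, $A=I$ and $c=64t^2-12$. Extend everything evenly in $t$.

Since $2^nb_n\to0$, we have $u\in C^1$. The equation holds on each piece, and the flux $\partial_tu$ is continuous, also at $t=\pm T$. Hence $u$ is a weak solution of (3.1). ∎

We now turn to quantitative estimates. Let $\rho(x)\ge\delta I$ be a Hermitian matrix satisfying (ii). On $\Omega\times\mathbb R$ consider

$$P=L+(-1)^m\rho(x)\partial_s^{2m},$$

and count $s$ among the tangential variables. Then $P$ satisfies (i) and (ii) with new constants. For (i), the mixed derivatives are controlled by the Fourier transform in $s$ and the inequality
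$$\lambda^{m-k}\|\nabla^kv\|\le C(\|\nabla^mv\|+\lambda^m\|v\|),\qquad v\in V,\ \lambda\ge1.$$

For the rest of this section $M_n=n!$. Let $F$ be a solution of $PF=0$ that satisfies (2.7) on a box $\mathcal K$, is not identically zero there, and obeys

$$\partial_s^jF(\cdot,0)=0,\qquad1\le j\le2m-1.\tag{3.4}$$

Put $u=F(\cdot,0)$, and write $B(x,r)$ for the majorant of $F$ at the point $(x,0)$.

**Lemma 6.** *After increasing $\kappa$, there are constants $r_1>0$ and $\theta\in(0,1)$ with the following property. Let $q=\overline{Q(x,r)}\subset\Omega$, $q\times[-r,r]\subset\mathcal K$, $r\le r_1$ and $\kappa r\le r_0$. Then*

$$B(x,r/\kappa)\le\kappa\,\big(\max_q|u|\big)^\theta B(x,\kappa r)^{1-\theta}.\tag{3.5}$$

*Proof.* Normalize so that $B(x,\kappa r)=1$. Rescale $q\times[-r,r]$ to the cube $\mathbf Q_1$, where $\mathbf Q_t=Q_t\times(-t,t)$ and $Q_t=Q(0,t)$.

By (2.9) and (2.8), $F$ is bounded in $C^{m-1,1}(\mathbf Q_1)$ and $\partial_s^{2m}F$ is bounded. By Lemma 2, $F$ is a smooth function of $s$ with values in $H^m_{\rm loc}$. Hence $Lu=(-1)^{m+1}\rho\,\partial_s^{2m}F(\cdot,0)$ is bounded as well. Now (2.3) gives

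$$\|u\|_{H^m(Q_{1/2})}\le C\varepsilon,\qquad\varepsilon=\big(\max_q|u|\big)^{1/2m}\le C.$$

By (3.4), the function $F_+=1_{s>0}(F-u)$ belongs to $H^m(\mathbf Q_{1/2})$ and satisfies $PF_+=-1_{s>0}Lu$. The right side has $H^{-m}(\mathbf Q_{1/2})$ norm at most $C\varepsilon$.

The rescaled lower order coefficients are $O(r)$, and the constant $K$ in (i) is multiplied by $r^{2m}$. So for small $r_1$ the form of $P$ is coercive on $H_0^m(\mathbf Q_{1/2})$. Thus there is $W$ in this space with $PW=PF_+$ and $\|W\|_{H^m}\le C\varepsilon$.

The function $U=F_+-W$ solves $PU=0$ in $\mathbf Q_{1/2}$ and has bounded $H^m$ norm. Let $\mathbf Q^\pm$ be the cubes of half-side $1/8$ centred at $(0,\pm1/8)$. On $\mathbf Q^-$ we have $U=-W$, so Corollary 1 gives $\|U\|_{H^m(\mathbf Q_{1/4})}\le C\varepsilon^{\theta_1}$.

On $\mathbf Q^+$ we have $F=U+W+u$, so $\|F\|_{H^m(\mathbf Q^+)}\le C\varepsilon^{\theta_1}$. Apply Corollary 1 to $F$ and undo the scaling. We obtain $B(x,cr)\le C\varepsilon^{\theta_1\theta_2}$ with a constant $c>0$, which is (3.5). ∎

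**Proposition 2.** *Let $q_0=\overline{Q(x,r)}$ be as in Lemma 6, with $4\kappa^2r\le r_0$. If $E\subset q_0$ and $|E|\ge\eta|q_0|$, $0<\eta\le1$, then*

$$B(x,r)\le e\,\mathcal M^{1-\vartheta}\Big(\frac1{|E|}\int_E|u|\Big)^\vartheta,\qquad\vartheta=\frac1{1+C\log(e/\eta)}.\tag{3.6}$$

*Proof. Step 1. The index of a cube.* Put $\varphi=\log B$. For a closed cube $q\subset q_0$ of half-side $\varrho$ define

$$S(q)=\max_q|u|,\qquad N(q)=1+\max_{z\in q}\big[\varphi(z,4\kappa\varrho)-\varphi(z,2\kappa\varrho)\big].$$

By convexity, $N(q')\le N(q)$ whenever $q'\subset q$, and

$$\varphi(z,t'')-\varphi(z,t')\le N(q)\log_2(t''/t'),\qquad z\in q,\quad0<t'<t''\le2\kappa\varrho.\tag{3.7}$$

We claim that

$$|\varphi(z,\varrho)-\log S(q)|\le CN(q),\qquad z\in q.\tag{3.8}$$

For $z'\in q$, (2.9) gives $|u(z')|\le B(z',2\varrho)\le\kappa B(z,2\kappa\varrho)$. Together with (3.7), this bounds $\log S(q)$ from above. At the centre $z_0$ of $q$, (3.5) and (3.7) give $\varphi(z_0,\kappa\varrho)\le\log S(q)+CN(q)$. Since $B(z,\varrho)\le\kappa B(z_0,\kappa\varrho)$, the lower bound follows.

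*Step 2. Subdivision.* Divide $q$ into $p^d$ equal cubes, called its children, where $p$ is a large integer. By (3.7) and (3.8), every child $q'$ satisfies

$$\log S(q')\ge\log S(q)-C_pN(q).\tag{3.9}$$

Choose $z_*\in q$ with $|u(z_*)|=S(q)$, and a child $q^*$ containing $z_*$. Put $\varrho'=\varrho/p$. Since $B(z_*,t)\ge S(q)$ for every $t$, (3.8) gives
$$\varphi(z_*,\varrho)-\varphi(z_*,2\varrho')\le CN(q).$$
Let $z\in q^*$ and $p\ge4\kappa^2$. Using (2.9) twice and then convexity, we get

$$\begin{aligned}\varphi(z,4\kappa\varrho')-\varphi(z,2\kappa\varrho')&\le2\log\kappa+\varphi(z_*,4\kappa^2\varrho')-\varphi(z_*,2\varrho')\\&\le2\log\kappa+\frac{\log(2\kappa^2)}{\log(p/2)}\,CN(q).\end{aligned}$$

Also, (2.8) and (3.8) give $|\nabla u|\le C\varrho^{-1}e^{CN(q)}S(q)$ on $q$. The constants in these two bounds do not depend on $p$. Put $N_0=4(1+2\log\kappa)$ and fix $p$ so large that

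$$N(q)>N_0\ \Rightarrow\ N(q^*)\le\tfrac34N(q),\qquad\quad N(q)\le N_0\ \Rightarrow\ \min_{q^*}|u|\ge\tfrac12S(q).\tag{3.10}$$

*Step 3. Sublevel sets.* Choose $z\in q_0$ uniformly at random. Let $q_0\supset q_1\supset\cdots$ be the successive children containing it. Call step $j$ a success if $q_{j+1}=q_j^*$. Successes are independent and have probability $p^{-d}$. So the waiting times $G_1,G_2,\dots$ between them have a common geometric distribution.

Stop at the first success $j$ with $N(q_j)\le N_0$. By (3.10), each earlier success reduces the index by the factor $3/4$. Hence we stop almost surely. By (3.9) and (3.10),

$$\log\frac{S(q_0)}{|u(z)|}\le\log2+CN(q_0)Z,\qquad Z=\sum_{i\ge1}(3/4)^{i-1}G_i.$$

The variable $Z/4$ is a convex combination of the $G_i$. By Jensen's inequality it has a finite exponential moment, so $\mathbb P(Z>t)\le Ce^{-ct}$. Choose $t=C\log(e/\eta)$ so that this probability is at most $\eta/2$. Then $Z\le t$ on at least half of $E$.

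Let $I_E$ be the mean of $|u|$ over $E$. Using (3.8) once more, we obtain
$$B(x,r)\le\exp\big(CN(q_0)\log(e/\eta)\big)\,I_E.$$

*Step 4. Removing the index.* Put $X=\log(\mathcal M/B(x,r))\ge0$. For $z\in q_0$, (2.9) gives $B(x,r)\le\kappa B(z,2\kappa r)$. Hence $N(q_0)\le1+\log\kappa+X$, and
$$\mathcal Me^{-X}\le e^{\Lambda(1+X)}I_E,\qquad\Lambda=C\log(e/\eta).$$
Thus $(1+\Lambda)X\ge\log(\mathcal M/I_E)-\Lambda$, which implies (3.6). ∎

**Theorem 3.** *Assume (i) and (ii) with $M_n=n!$. Let $E\subset\Omega$ have positive measure and let $\mathcal C\subset\Omega$ be compact. There are $C>0$ and $\vartheta\in(0,1)$, depending also on $\Omega$, $E$ and $\mathcal C$, such that every $u\in H^m(\Omega)$ solving (1.1) satisfies*

$$\max_{\mathcal C}|u|\le C\|u\|_{L^1(E)}^\vartheta\|u\|_{H^m(\Omega)}^{1-\vartheta}.$$

*Proof.* The function $F(x,s)=u(x)$ solves $PF=0$ with $\rho=I$ and satisfies (3.4). Apply Proposition 2 on a small cube that meets $E$ in a set of positive measure. Then apply (2.10) along finitely many overlapping boxes that connect this cube to $\mathcal C$ and cover $\mathcal C$. ∎

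## 4. Spectral inequality and observability for parabolic systems

In this section $\Omega$ is a cylinder and $\rho$ is as in Section 3. Let $\mathcal L=\rho^{-1}L$ be the operator defined by the form $\mathfrak a$ on $V$, in $L^2$ with the inner product $\int\langle\rho u,v\rangle$. By (i) and interpolation, the form is closed and sectorial. Hence $-\mathcal L$ generates an analytic semigroup, and

$$\|v\|_{H^m}\le C(\|v\|+\|\mathcal Lv\|),\qquad\|\mathcal L^ke^{-t\mathcal L}\|\le C^{k+1}k!\,t^{-k}\quad(0<t\le1).\tag{4.1}$$

For $u$ in the domain of all powers of $\mathcal L$, put

$$[u]=\sum_{k\ge0}\frac{4^{2mk}\|\mathcal L^ku\|}{(2mk)!},\qquad F(\cdot,s)=\sum_{k\ge0}(-1)^{(m+1)k}\frac{s^{2mk}}{(2mk)!}\mathcal L^ku.$$

Suppose $[u]<\infty$. Then the series for $F$ and all its $s$-derivatives converge in the graph norm of $\mathcal L$ for $|s|<2$, and $\partial_s^{2m}F=(-1)^{m+1}\mathcal LF$. So $F$ solves $PF=0$ up to the boundary and satisfies (3.4). Moreover, by (4.1),

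$$\|F\|_{H^m(\Omega\times(-1,1))}\le C[u].\tag{4.2}$$

Since $k!/(2mk)!\le1/((2m-1)k)!$, (4.1) also gives

$$[e^{-t\mathcal L}u_0]\le Ce^{Ct^{-\sigma}}\|u_0\|,\qquad\sigma=\frac1{2m-1},\quad0<t\le1.\tag{4.3}$$

A measurable set $E\subset\Omega$ is *$(\eta,R)$-thick* if $|E\cap Q(x,R)|\ge\eta>0$ for all $x\in\Omega$. If $\Omega$ is bounded, every set of measure at least $\eta$ is $(\eta,R)$-thick with $R=R(\Omega)$. Below, constants may also depend on $\eta$ and $R$.

**Proposition 3.** *Let $M_n=n!$ and let $E$ be $(\eta,R)$-thick. There are $C>0$ and $\vartheta\in(0,1)$ such that, whenever $[u]<\infty$,*

$$\|u\|\le C\|u\|_{L^2(E)}^\vartheta[u]^{1-\vartheta}.\tag{4.4}$$

*If $\Omega$ is bounded, $L^2(E)$ may be replaced by $L^1(E)$.*

*Proof.* Fix $x\in\Omega$. On the box $\mathcal K=\overline{Q(x,R+1)\cap\Omega}\times[-\frac12,\frac12]$, the function $F$ satisfies (2.7) with a fixed $r_0$ and
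$$\mathcal M\le\mathcal M_x:=C\|F\|_{H^m(Q(x,R+2)\times(-1,1))}.$$

Choose $r\le\min(r_1,r_0/4\kappa^2)$, independent of $x$, so small that the points of $Q(x,R)$ within distance $3r$ of $\partial\Omega$ have measure at most $\eta/2$. The rest of $Q(x,R)\cap\Omega$ is covered by a bounded number of closed cubes of half-side $r$ lying in $Q(x,R+1)\cap\Omega$. The set $E$ occupies a fixed proportion of one of them.

Apply Proposition 2 on that cube, and then (2.10) on $\mathcal K$. This gives

$$\sup_{Q(x,1)\cap\Omega}|u|\le C\|u\|_{L^1(E\cap Q(x,R+1))}^\vartheta\,\mathcal M_x^{1-\vartheta}.$$

For bounded $\Omega$, this and (4.2) prove the $L^1$ assertion. In general, bound the local $L^1$ norm by the $L^2$ norm, square, and sum over a maximal $1$-separated set of points $x$. The cubes have bounded overlap, so Hölder's inequality and (4.2) give (4.4). ∎

**Theorem 4.** *Let $M_n=n!$, let the form $\mathfrak a$ be Hermitian, and let $E$ be thick. For $\lambda\ge1$ and $u\in\operatorname{Ran}1_{(-\infty,\lambda]}(\mathcal L)$,*

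$$\|u\|_{L^2(\Omega)}\le Ce^{C\lambda^{1/2m}}\|u\|_{L^2(E)}.$$

*Proof.* The operator $\mathcal L$ is self-adjoint and bounded below, so $\|\mathcal L^ku\|\le C(C\lambda)^k\|u\|$. Hence $[u]\le Ce^{C\lambda^{1/2m}}\|u\|$. Substitute this into (4.4). ∎

**Theorem 5.** *Let $M_n=n!$. Let $D\subset\Omega\times(0,T)$ be measurable, and suppose that its sections $D_t$ are $(\eta,R)$-thick for all $t$ in a set $\Theta$ of positive measure. Then every solution $u(t)=e^{-t\mathcal L}u_0$ of (1.2) satisfies*

$$\|u(T)\|\le C_{\rm obs}\int_\Theta\|u(t)\|_{L^2(D_t)}\,dt.\tag{4.5}$$

*If $\Theta=(0,T)$ and $T\le1$, then $C_{\rm obs}\le C\exp(CT^{-1/(2m-1)})$. If $\Omega$ is bounded, then $\|u(T)\|\le C_D\int_D|u|\,dx\,dt$ for every $D$ of positive measure.*

*Proof.* Let $t'<t''$ and $\ell=t''-t'\le1$, and suppose that

$$|\Theta\cap(t'+\ell/2,t'')|\ge\ell/4.\tag{4.6}$$

For $t$ in this intersection, (4.3) and (4.4) give

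$$\|u(t'')\|\le C\|u(t)\|\le Ce^{C\ell^{-\sigma}}\|u(t)\|_{L^2(D_t)}^\vartheta\|u(t')\|^{1-\vartheta}.$$

Use $X^\vartheta Y^{1-\vartheta}\le\varepsilon^{-(1-\vartheta)/\vartheta}X+\varepsilon Y$ with $Y=\|u(t')\|$ and $\varepsilon=e^{-\ell^{-\sigma}}$, and average over $t$. For some constant $b>0$ we obtain

$$e^{-b\ell^{-\sigma}}\|u(t'')\|-e^{-(b+1)\ell^{-\sigma}}\|u(t')\|\le\int_{\Theta\cap(t',t'')}\|u(t)\|_{L^2(D_t)}\,dt.\tag{4.7}$$

Put $q=(b/(b+1))^{1/\sigma}$, and let $t_*\in(0,T)$ be a density point of $\Theta$. Set $t_j=t_*+q^jh$ and $\ell_j=t_j-t_{j+1}$. For small $h>0$, every pair $t_{j+1}<t_j$ satisfies (4.6). Since $(b+1)\ell_j^{-\sigma}=b\ell_{j+1}^{-\sigma}$, the inequalities (4.7) telescope to
$$\|u(t_0)\|\le e^{b\ell_0^{-\sigma}}\int_\Theta\|u(t)\|_{L^2(D_t)}\,dt.$$
This proves (4.5). If $\Theta=(0,T)$ and $T\le1$, we may take $t_*=0$ and $h=T$, which gives the stated cost.

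Finally, let $\Omega$ be bounded and $|D|>0$. By Fubini's theorem, $|D_t|\ge|D|/2T$ on a set of times of positive measure. Repeat the argument with the $L^1$ form of (4.4). ∎

**Remark 1.** The adjoint system satisfies the same conditions. By the usual duality, Theorem 5 shows that every initial state in $L^2$ of $\rho\partial_tv+Lv=1_Df$ can be steered to zero at time $T$. The control $f$ lies in $L^\infty(0,T;L^2)$, and in $L^\infty(D)$ if $\Omega$ is bounded.

For quasi-analytic classes we have the corresponding qualitative statement.

**Proposition 4.** *Assume (i)–(iii) and (1.3). If $e^{-t\mathcal L}u_0$ vanishes on a set $E\subset\Omega$ of positive measure for one $t>0$, then $u_0=0$.*

*Proof.* Form $F$ from $u=e^{-t\mathcal L}u_0$; this is possible by (4.3). In the system (2.6) for $P$, derivatives in $s$ occur only in the last equation, as the term $(-1)^m\rho\,\partial_s^{2m}w_0$. By continuity in the tangential variables, the system and its tangential derivatives hold almost everywhere on the plane $s=0$.

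Suppose that $\partial_s^kw_0(\cdot,0)=0$ a.e. on $E$. The argument for Theorem 1(a) shows that all $\partial_y^\gamma\partial_s^kw_j(\cdot,0)$ vanish a.e. on $E$. The last equation then gives $\partial_s^{k+2m}w_0(\cdot,0)=0$ a.e. on $E$.

The supposition holds for $0\le k<2m$, by the hypothesis and (3.4). Hence it holds for all $k$, and the majorant of $F$ vanishes at some point. By Lemma 4, $F=0$ and so $u=0$. The operators of an analytic semigroup are injective, so $u_0=0$. ∎

**Remark 2.** By duality, Proposition 4 gives approximate controllability from every space-time set of positive measure. If (1.3) fails, the function in Theorem 2 is a stationary solution of (1.2) on $J\times\mathbb T^2$, for a sufficiently large $J$, that vanishes on an open set. Thus (1.3) is also the exact condition for approximate controllability throughout the class (i)–(iii).

We finish with two scalar cases. All coefficients are real and bounded unless stated otherwise, $\rho\ge\delta$, and we impose Dirichlet conditions.

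**Corollary 2.** *Each of the following equations is null controllable in any time $T>0$, by a bounded control supported in any given set $D\subset\Omega\times(0,T)$ of positive measure.*

*(a) The equation $\rho\,\partial_tv-\operatorname{div}(A\nabla v)=1_Df$ on $\Omega=(0,1)\times\mathbb T^{d-1}$. Here $A$ is any uniformly elliptic matrix, and $A$ and $\rho$ are measurable in $x_1$ and uniformly analytic in $y$.*

*(b) The equation $\rho\,\partial_tv+\sum_{k=0}^m(-1)^{m-k}(\tau_kv^{(m-k)})^{(m-k)}=1_Df$ on $\Omega=(0,1)$. Here $\rho$ and $\tau_0\ge\delta$ are measurable, and for $k\ge1$ the coefficient $\tau_k$ is the $k$-th distributional derivative of a bounded function $\mathcal T_k$.*

*Proof.* Case (a) is immediate from Theorem 5. In case (b), the $k$-th term of the form is
$$(-1)^k\int\mathcal T_k\,\big(v^{(m-k)}\overline\psi^{(m-k)}\big)^{(k)}dx.$$
For $k\ge1$ this is a sum of lower order terms of the type (1.1) with bounded coefficients. So (i) and (ii) hold, and Theorem 5 applies. ∎

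For $d=1$, case (a) is the result of [2, 3]. For $d\ge2$ it needs no block structure, in contrast to [7], and no smoothness between interfaces, in contrast to [14, 13]. Case (b) extends [2, 3] to all even orders and to distribution coefficients. The exponent in the cost of control is the one obtained in [9] for the constant coefficient operator $(-\Delta)^m$.
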